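\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bnu}{\overline{\nu}}
\DeclareMathOperator{\Var}{Var}

\title{Limiting velocity and the exponent $3/4$ for the extremal investor with averaged horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{extremal investor} of Angel, Benjamini and Vir\'ag is a random walk whose drift is the mean of its past velocities over two horizons, the one that looks best and the one that looks worst. These horizons are read from the convex hull of the graph of the walk. The deviations of the walk from a straight line are conjectured to be super-diffusive, with exponent $3/4$. We prove this exponent when the horizons are averaged over the walk's own past, the average being revised at dyadic times. In every dimension, and for general martingale noise, the walk has a limiting velocity, its width at time $n$ is almost surely $n^{3/4}$ up to logarithmic factors, and its memory develops a tail with exponent $1/4$. No power law enters the definition of the model. When the horizons are averaged over an infinite population instead, we show that stationary equilibria exist and that they all have the same two exponents. We do not settle the conjecture for the original, unaveraged, process.
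\end{abstract}

\section{Introduction}

A process on the half-line with mean drift of order $x^{-\beta}$ at $x$, where $0<\beta<1$, escapes at the super-diffusive rate $t^{1/(1+\beta)}$. Lamperti \cite{lamp} proved this in probability for Markov chains, and Menshikov and Wade \cite{mw} proved it almost surely, without the Markov property. In that problem the drift is prescribed, and the exponent is inherited from it. The theory has since been brought to bear on self-interacting walks (see e.g.~\cite{cmvw,cmsw}). There the trajectory produces its own drift, and the exponent has to be found as part of the solution.

A well-known problem of this kind was posed by Angel, Benjamini and Vir\'ag \cite{abv}. Their \emph{rancher} is a planar walk that avoids the convex hull of its past. It has positive lower speed \cite{zerner}, and a version with finite memory has a limiting speed and direction \cite{cmw}. Simulations in \cite{abv} indicate that its width after $n$ steps is about $n^{3/4}$. The same paper introduces a one-dimensional counterpart, the \emph{extremal investor}, for which the same exponent is observed.

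The extremal investor is easily described. Think of $X_t$ as the logarithm of a price, and let
\begin{equation}\label{Rdef}
R_t(\ell):=\frac{X_t-X_{t-\ell}}{\ell},\qquad 1\le\ell\le t,
\end{equation}
be its performance over the horizon $\ell$. Let $L_t^+$ and $L_t^-$ be the horizons that maximize and minimize $R_t(\ell)$. They are the horizontal lengths of the two edges of the convex hull of the graph of $X$ that meet at $(t,X_t)$. In the critical case of the model,
\begin{equation}\label{abvmodel}
X_{t+1}-X_t=\tfrac12\big(R_t(L_t^+)+R_t(L_t^-)\big)+\xi_{t+1},
\end{equation}
where the $\xi_t$ are independent standard normal variables. With $X_0=0$, the \emph{width} is $w_n:=\max_{t\le n}|X_t-\frac tnX_n|$, and the conjecture in \cite[Section 5]{abv} is that
\begin{equation}\label{conj}
\PP\big[n^{3/4-\eps}<w_n<n^{3/4+\eps}\big]\to1,\quad\text{for every }\eps>0.
\end{equation}

The mechanism is a feedback loop: the horizons determine the size of the fluctuations, and the fluctuations determine the horizons. We study a model that retains this loop but slows one half of it. The investor still reacts to current performance, but weights the horizons according to how often they have been extremal so far. Interaction through an empirical measure is familiar from the theory of self-interacting diffusions \cite{blr}. We show that this walk, started with no past, organizes itself so that the exponent $3/4$ holds at all scales. Following \cite{mw}, we work with adapted processes and martingale hypotheses, and we also allow any dimension and a class of weighting rules.

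These results fall short of \eqref{conj} for the process \eqref{abvmodel} itself, which we have not been able to prove. Section~\ref{open} says where the argument stops.

The model and the main theorems are in Section~\ref{sec:model}. Section~\ref{sec:app} contains two applications. One is to a ballistic walk in $\R^d$ with Gaussian steps. The other is to the mean-field version of \eqref{abvmodel}, in which the horizons are averaged over a population and not over time.

\section{Model, results, and discussion}\label{sec:model}

\subsection{The model and main results}

Fix $d\in\N:=\{1,2,\dots\}$, and write $\D:=\{1,2,4,8,\dots\}$. Let $X=(X_t)_{t\ge0}$ be a process in $\R^d$, adapted to a filtration $(\F_t)$, with $X_0=0$. Put $\Delta_t:=X_t-X_{t-1}$, and define $R_t(\ell)$ by \eqref{Rdef}.

For a unit vector $\theta$, let $L_t(\theta)$ be the largest $\ell\in\{1,\dots,t\}$ that minimizes $\theta\cdot R_t(\ell)$. Fix a probability measure $\mu$ on the unit sphere that is invariant under $\theta\mapsto-\theta$. The distribution of extremal horizons at time $t$, and its time average, are
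\[
\nu_t(\ell):=\mu\{\theta:L_t(\theta)=\ell\},\qquad \bnu_n:=\frac1n\sum_{t=1}^n\nu_t .
\]
When $d=1$, the measure $\nu_t$ gives mass $\frac12$ to each of $L_t^\pm$, and the drift in \eqref{abvmodel} is $\sum_\ell\nu_t(\ell)R_t(\ell)$. For a probability measure $p$ on $\N\cup\{\infty\}$, we denote its truncated mean by
\[
\tau_p(j):=\sum_\ell p(\ell)\min(\ell,j)=\sum_{k=1}^jp[k,\infty],\qquad j\in\N .
\]
Note that $\tau_p(j)$ is non-decreasing and $\tau_p(j)/j$ is non-increasing.

We assume that the following hold for some constant $B\in[1,\infty)$.
\begin{itemize}
\item[(A0)] $(\xi_t)_{t\in\N}$ is a martingale difference sequence in $\R^d$ such that, for all $z\in\R^d$, a.s.,
\[
\E[e^{z\cdot\xi_t}\mid\F_{t-1}]\le e^{B\|z\|^2},\qquad \E[(z\cdot\xi_t)^2\mid\F_{t-1}]\ge B^{-1}\|z\|^2 .
\]
\item[(A1)] $X_1=\xi_1$, and for each $n\in\D$ there is an $\F_n$-measurable probability measure $p_n$ on $\{1,\dots,n\}$ such that
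\begin{equation}\label{model}
\Delta_{t+1}=\sum_{\ell}p_n(\ell)R_t(\ell)+\xi_{t+1},\qquad n\le t<2n .
\end{equation}
\item[(A2)] For all $n\in\D$ and $j\in\N$, a.s., $B^{-1}\tau_{\bnu_n}(j)\le\tau_{p_n}(j)\le B\tau_{\bnu_n}(j)$.
\end{itemize}
The basic example is $p_n=\bnu_n$, which we call the \emph{averaged investor}.

In the next three theorems $\kappa$ is an absolute constant. The proofs give $\kappa=40$, which we have not tried to optimize. We begin with a strong law, together with an error bound that is uniform over time intervals.

\begin{theorem}\label{thm:vel}
Suppose that (A0)--(A2) hold. Then $X_t/t$ converges a.s.\ to a random vector $V$. Moreover, a.s., for all sufficiently large $n$,
\[
\|X_t-X_s-(t-s)V\|\le(t-s)^{3/4}(\log n)^\kappa,\quad\text{for all }0\le s<t\le n .
\]
\end{theorem}

The main result is that the exponent $3/4$ is exact, simultaneously in all directions. For a unit vector $\theta$, set
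\[
w_n(\theta):=\max_{0\le t\le n}\Big|\theta\cdot\Big(X_t-\frac tnX_n\Big)\Big| .
\]

\begin{theorem}\label{thm:width}
Suppose that (A0)--(A2) hold. Then a.s., for all sufficiently large $n$ and all unit vectors $\theta$,
\[
n^{3/4}(\log n)^{-\kappa}\le w_n(\theta)\le n^{3/4}(\log n)^{\kappa}.
\]
\end{theorem}

In particular, the averaged investor satisfies an almost-sure form of \eqref{conj}. We can also identify the memory that the process builds for itself.

\begin{theorem}\label{thm:tail}
Suppose that (A0)--(A2) hold. Then a.s., for all sufficiently large $n$ and all integers $1\le k\le n(\log n)^{-\kappa}$,
\[
k^{-1/4}(\log n)^{-\kappa}\le\bnu_n[k,\infty)\le k^{-1/4}(\log n)^{\kappa}.
\]
\end{theorem}

For a prescribed memory with tail $k^{-\gamma}$, $0<\gamma<\frac12$, the exponent $\frac12+\gamma$ is familiar; see Hammond and Sheffield \cite{hs}. In the other direction, a process with stationary increments and fluctuation exponent $\chi$ typically has persistence exponent $1-\chi$. This is due to Molchan \cite{molchan} for fractional Brownian motion, and Aurzada, Guillotin-Plantard and P\`ene \cite{agp} obtained it more generally by counting records. Our proofs use versions of both relations. What has to be added is an argument that works when the memory is random and has no known regularity, and that shows the two relations to force convergence to their common solution.

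\subsection{Further remarks on the assumptions and the exponent}\label{remarks}

\paragraph{Other weighting rules.} Condition (A2) only compares truncated means up to constants. It allows one to multiply each $\nu_t(\ell)$ by an $\F_n$-measurable factor bounded away from $0$ and $\infty$, and then renormalize. For example, best and worst horizons may be given unequal weights. One may also round every horizon down to a power of $2$. Condition (A0) holds for all bounded, uniformly elliptic martingale differences, so the law of the noise may depend on the entire past.

\paragraph{Why $3/4$?} This paragraph is heuristic. Weights with truncated mean $\tau(j)$ produce fluctuations of size $j^{3/2}/\tau(j)$ over $j$ steps. A path with such fluctuations has extremal horizons whose truncated mean is again about $j^{3/2}/\tau(j)$. The fixed point is $\tau(j)=j^{3/4}$. But $\tau\mapsto j^{3/2}/\tau$ is an involution, so this alone gives no reason to approach the fixed point. Stability comes from the averaging. The total $Z_t:=t\,\tau_{\bnu_t}(j)$ has drift about $tj^{3/2}/Z_t$, as in a time-inhomogeneous Lamperti problem \cite{mv}. Over one dyadic interval this gives
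\[
\tau\mapsto\tfrac12\big(\tau+j^{3/2}/\tau\big),
\]
which is Heron's iteration for the square root of $j^{3/2}$.

\subsection{Open problems and paper outline}\label{open}

The principal open problem remains \eqref{conj} for the process \eqref{abvmodel}. Our estimates of horizons in terms of fluctuations (Lemmas~\ref{lem:area} and~\ref{lem:rec}) make no use of the averaging. The estimates in the reverse direction rely on the weights being constant over long intervals, whereas in \eqref{abvmodel} they change at each step and depend on the most recent noise. An intermediate problem is to use the weights $\bnu_t$ at every time $t$. It is also natural to ask whether the averaged investor has a scaling limit, and whether the equilibrium of Section~\ref{sec:mf} is unique.

Section~\ref{sec:app} gives the applications, and Section~\ref{sec:proofs} the proofs. After an overview in Section~\ref{overview}, we collect deterministic lemmas in Section~\ref{det} and bound the horizons in Section~\ref{hor}. Theorem~\ref{thm:vel} is proved in Section~\ref{pfvel}. Theorems~\ref{thm:width}, \ref{thm:tail} and~\ref{thm:gauss} follow in Section~\ref{pfrest}, and Section~\ref{pfmf} deals with the mean-field model.

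\section{Applications}\label{sec:app}

\subsection{A ballistic self-interacting walk in $\R^d$}

Let the $\xi_t$ be independent standard normal vectors, let $\mu$ be uniform on the sphere, and take $p_n=\bnu_n$. Then $\nu_t(\ell)$ is the normalized exterior angle at $R_t(\ell)$ of the convex hull of $R_t(1),\dots,R_t(t)$. For $d\ge2$, let $\widetilde w_n$ be the greatest distance of $X_0,\dots,X_n$ from the line through $0$ and $X_n$. This is how the width of the rancher is measured in \cite{abv}.

\begin{theorem}\label{thm:gauss}
For the walk just described:
\begin{itemize}
\item[(i)] $\|X_n\|/n$ has a positive limit a.s., and $X_n/\|X_n\|$ converges a.s.\ to a uniformly distributed unit vector;
\item[(ii)] if $d\ge2$, then $\log\widetilde w_n/\log n\to3/4$ a.s.
\end{itemize}
\end{theorem}

\subsection{The mean-field extremal investor}\label{sec:mf}

Now imagine infinitely many independent copies of a price, and let the investor weight the horizons by their current distribution across the copies. This replaces $\nu_t$ in \eqref{abvmodel} by $\E[\nu_t]$, with no averaging over time and no revision dates. We consider the stationary solutions.

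Let $d=1$, and let $(\xi_t)_{t\in\Z}$ be independent standard normal variables. For a probability measure $p$ on $\N\cup\{\infty\}$, define
\begin{equation}\label{udef}
q_i:=\sum_{i\le\ell<\infty}\frac{p(\ell)}{\ell},\qquad u_0:=1,\qquad u_k:=\sum_{i=1}^kq_iu_{k-i}\quad(i,k\in\N).
\end{equation}
If $\sum_ku_k^2<\infty$, let $(X_t)_{t\in\Z}$ be the process with $X_0=0$ and stationary increments $\Delta_t=\sum_{k\ge0}u_k\xi_{t-k}$. It satisfies
\begin{equation}\label{mfeq}
\Delta_{t+1}=\sum_{\ell\in\N}p(\ell)R_t(\ell)+\xi_{t+1},
\end{equation}
where $R_t(\ell)$ is now defined for all $\ell\in\N$. We will see that $R_0(\ell)$ a.s.\ has a unique minimizer $L\in\N$; by symmetry, the maximizer has the same law. Call $p$ an \emph{equilibrium} if $\sum_ku_k^2<\infty$ and $L$ has law $p$.

\begin{theorem}\label{thm:mf}
An equilibrium exists. There are absolute constants $c,C\in(0,\infty)$ such that, in every equilibrium,
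\[
c\,n^{3/2}(\log n)^{-3/2}\le\Var X_n\le Cn^{3/2}(\log n)^{1/2},\qquad n\ge2 .
\]
Moreover, $p[k,\infty)=k^{-1/4+o(1)}$ as $k\to\infty$, and \eqref{conj} holds.
\end{theorem}

\section{Proofs of theorems}\label{sec:proofs}

\subsection{Overview of the proofs}\label{overview}

Given the weights, \eqref{model} is linear, so $X$ is a sum of responses, one to the noise of each dyadic interval. The first step is a lower bound on $\tau_{p_n}$ (Lemma~\ref{lem:low}). If the current weights have a small truncated mean, then the path fluctuates widely, and its convex hull must have many long edges. Either way, the next weights have a large truncated mean.

This bounds each response during its own interval. A response can still be amplified when the weights are revised. We show that the amplification is at most the cube root of the accumulated fluctuation constant, apart from logarithms (Lemmas~\ref{lem:change} and~\ref{lem:rec}). After that the response straightens out, whatever the later weights may be (Lemma~\ref{lem:avg}). The resulting recursion has only logarithmic growth, which gives Theorem~\ref{thm:vel}. The other bounds follow by going round the loop once more.

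Throughout, $c$ and $C$ are positive, finite, deterministic constants that depend only on $d$ and $B$ and may vary between occurrences. The phrase `for large $n$' means a.s., for all $n\in\D$ beyond a random threshold.

\subsection{Deterministic lemmas}\label{det}

For a real sequence $y$, write $R^y_t(\ell):=(y_t-y_{t-\ell})/\ell$.

\begin{lemma}\label{lem:avg}
Let $(y_t)_{t\ge0}$ be real, and let $r_t^-$ and $r_t^+$ be the minimum and maximum of $R^y_t(\ell)$ over $1\le\ell\le t$. Suppose that $y_{t+1}-y_t\in[r_t^-,r_t^+]$ for all $t\ge N$. Then $v:=\lim_t y_t/t$ exists, $v\in[r_N^-,r_N^+]$, and
\[
|R^y_t(\ell)-v|\le\frac Nt(r_N^+-r_N^-),\qquad t\ge N,\ 1\le\ell\le t .
\]
\end{lemma}

\begin{proof}
Let $t\ge N$ and $\delta:=y_{t+1}-y_t$. Then $R^y_{t+1}(1)=\delta$ and $R^y_{t+1}(\ell+1)=(\ell R^y_t(\ell)+\delta)/(\ell+1)$. All these numbers lie in
\[
\Big[\frac{tr_t^-+\delta}{t+1},\ \frac{tr_t^++\delta}{t+1}\Big]\subseteq[r_t^-,r_t^+].
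\]
So the intervals $[r_t^-,r_t^+]$ are nested and $t(r_t^+-r_t^-)$ is non-increasing. Their common point is $v$.
\end{proof}

For a probability measure $p$ on $\N\cup\{\infty\}$, define $q$ and $u$ by \eqref{udef}. Put $U(k):=u_0+\dots+u_{k-1}$ for $k\in\N$, and $U(k):=0$ for $k\le0$. The first estimate below is a standard bound for renewal functions (see \cite{erickson}). The second uses the idea of Riesz's rising sun lemma.

\begin{lemma}\label{lem:ren}
With $\tau=\tau_p$, for all $k\in\N$,
\[
\frac{k}{\tau(k)}\le U(k)\le\frac{4k}{\tau(k)},\qquad 0\le u_{k-1}\le\frac4{\tau(k)} .
\]
\end{lemma}

\begin{proof}
Let $Q_i:=1-q_1-\dots-q_i=\sum_\ell p(\ell)(1-i/\ell)^+$ and $T(k):=Q_0+\dots+Q_{k-1}$. Then $\tau(k)/2\le T(k)\le\tau(k)$. By induction from \eqref{udef}, $\sum_{i=0}^mu_iQ_{m-i}=1$ for all $m\ge0$. Summing over $m<k$, and over $m<2k$, gives $k\le U(k)T(k)\le2k$. This proves the first claim.

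For $t\ge1$, we can rewrite \eqref{udef} as
\begin{equation}\label{uavg}
U(t+1)-U(t)=\sum_{\ell\in\N}p(\ell)\frac{U(t)-U(t-\ell)}{\ell}.
\end{equation}
Fix $k\in\N$, and put $\lambda:=U(k)/k$ and $h(s):=U(s)-\lambda s$. Call $t\ge1$ \emph{low} if $h(t)\le h(s)$ for all integers $s\le t$. Since $h(k)=0$, and $h(s)\ge0$ for $s\le0$, a minimizer of $h$ on $\{1,\dots,k\}$ is low. If $t$ is low, then \eqref{uavg} gives $u_t\le\lambda$, so $t+1$ is low as well. Hence $k$ is low, and $u_k\le U(k)/k$. Equivalently, $u_k\le U(k+1)/(k+1)$, which also holds for $k=0$. The second claim now follows from the first.
\end{proof}

We record two consequences. First,
\begin{equation}\label{varlow}
\sum_{k=1}^jU(k)^2\ge\frac{j^3}{3\tau(j)^2}.
\end{equation}
Second, if $\tau(k)\ge k^{3/4}/K$ for $1\le k\le n$, then
\begin{equation}\label{varup}
\sum_{k=1}^n\big(U(k)-U(k-j)\big)^2\le CK^2j^{3/2},\qquad j\in\N .
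\end{equation}
Indeed, $U(k)-U(k-j)$ is at most $4Kk^{1/4}$ for $k\le2j$, and at most $4Kj(k/2)^{-3/4}$ for $k>2j$.

The next lemma controls a revision of the weights. What matters is that the power of $M$ is less than~$1$.

\begin{lemma}\label{lem:change}
Let $p$ be a probability measure on $\{1,\dots,N\}$ such that $k^{3/4}/K\le\tau_p(k)\le Mk^{3/4}$ for $1\le k\le N$. Let $y_0,\dots,y_{2N}$ satisfy $|y_N-y_{N-\ell}|\le A\ell^{3/4}$ for $1\le\ell\le N$, and
\[
y_{t+1}-y_t=\sum_\ell p(\ell)R^y_t(\ell),\qquad N\le t<2N .
\]
Then $|y_{N+k}-y_{N+k-1}|\le CA(KM)^{1/3}k^{-1/4}$ for $1\le k\le N$.
\end{lemma}

\begin{proof}
Write $\tau=\tau_p$ and $\delta_k:=y_{N+k}-y_{N+k-1}$. Separating the increments before and after time $N$, we get
\[
\delta_k=\sum_{i=1}^{k-1}q_i\delta_{k-i}+f_k,\qquad f_k:=\sum_{\ell\ge k}\frac{p(\ell)}\ell\big(y_N-y_{N-(\ell-k+1)}\big).
\]
Thus $\delta_k=\sum_{i=1}^ku_{k-i}f_i$. Here $|f_i|\le Ag_i$, where $g_i:=\sum_{\ell\ge i}p(\ell)\ell^{-1/4}$ is non-increasing. Set
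\[
G:=\sum_{i=1}^kg_i=\sum_\ell p(\ell)\ell^{-1/4}\min(\ell,k).
\]
If $i\le k/2$, then $u_{k-i}\le8/\tau(k)$ by Lemma~\ref{lem:ren}. If $k/2<i\le k$, then $g_i\le2G/k$. Therefore
\[
|\delta_k|\le A\Big(\frac{8G}{\tau(k)}+\frac{2G}kU(k)\Big)\le\frac{16AG}{\tau(k)} .
\]
Let $0<h\le k$. We have $\sum_{\ell\le x}p(\ell)\ell\le Mx^{3/4}$ for $0<x\le N$. Splitting $(0,h]$ into dyadic intervals, we deduce that $\sum_{\ell\le h}p(\ell)\ell^{3/4}\le CMh^{1/2}$. The terms of $G$ with $\ell>h$ sum to at most $h^{-1/4}\tau(k)$. Hence
\[
\frac G{\tau(k)}\le CKMh^{1/2}k^{-3/4}+h^{-1/4}.
\]
Since $KM\ge1$, we may take $h=k(KM)^{-4/3}$, and the result follows.
\end{proof}

The last lemma says that a large fluctuation forces long hull edges.

\begin{lemma}\label{lem:area}
Let $y$ be a real sequence with $|y_t-y_{t-1}|\le H$ for $a<t\le a+2j$. For each such $t$, let $L_t^-$ and $L_t^+$ minimize and maximize $R^y_t(\ell)$ over a set of positive integers that contains $\{1,\dots,t-a\}$. Then
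\[
\sum_{t=a+1}^{a+2j}\big(\min(L_t^-,2j)+\min(L_t^+,2j)\big)\ge\frac j{4H}\,|y_{a+2j}-2y_{a+j}+y_a| .
\]
\end{lemma}

\begin{proof}
Let $\hat y^t$ be the least concave majorant of $y_a,\dots,y_t$, and $\check y^t$ the greatest convex minorant. Fix $t\in(a,a+2j]$. We can choose a minimizer $\ell$ of $R^y_t$ over $\{1,\dots,t-a\}$ with $\ell\le\min(L_t^-,2j)$. The line $\Lambda$ through $(t-\ell,y_{t-\ell})$ and $(t,y_t)$ lies above $y$ on $[a,t]$. So $\hat y^t$ equals $\hat y^{t-1}$ on $[a,t-\ell]$, and equals $\Lambda$ on $[t-\ell,t]$.

On $[t-\ell,t-1]$ the function $\Lambda-\hat y^{t-1}$ is convex. It vanishes at $t-\ell$, and at $t-1$ it equals $y_t-y_{t-1}-R^y_t(\ell)\le2H$. Hence $\sum_{s=a}^t(\hat y^t_s-y_s)$ increases by at most $2H\min(L_t^-,2j)$ at step $t$. The same argument applies to $-y$. With $b:=a+2j$, we obtain
\[
\sum_{s=a}^b(\hat y^b_s-\check y^b_s)\le2H\sum_{t=a+1}^b\big(\min(L_t^-,2j)+\min(L_t^+,2j)\big).
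\]
The function $\hat y^b-\check y^b$ is concave and non-negative, so the left side is at least $j$ times its value at $a+j$. That value is at least $|y_{a+j}-\frac12(y_a+y_b)|$.
\end{proof}

\subsection{Bounds on the horizons}\label{hor}

Assume (A0)--(A2). For $n\in\D$, write $\tau_n:=\tau_{p_n}$, and let $U_n$ be the function $U$ associated with $p_n$.

We define the response $Y^n$ to the noise $\xi_{n+1},\dots,\xi_{2n}$ as follows. Set $Y^n_t:=0$ for $t\le n$. After time $n$, let $Y^n$ obey \eqref{model} with the \emph{same} weights $p_n,p_{2n},\dots$ as $X$, but with $\xi_i$ replaced by $0$ for $i>2n$. By linearity,
\begin{equation}\label{decomp}
X_t=t\xi_1+\sum_{n\in\D}Y^n_t,
\end{equation}
and
\begin{equation}\label{Yform}
Y^n_t=\sum_{i=n+1}^tU_n(t-i+1)\xi_i,\qquad n\le t\le2n .
\end{equation}
All the probabilistic input is contained in the next lemma. Write $\nabla_{a,j}:=X_{a+2j}-2X_{a+j}+X_a$.

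\begin{lemma}\label{lem:prob}
The following hold for large $n$.
\begin{itemize}
\item[(i)] For all $n\le t-j<t\le2n$,
\[
\|Y^n_t-Y^n_{t-j}\|^2\le(\log n)^2\sum_{k=1}^n\big(U_n(k)-U_n(k-j)\big)^2 .
\]
\item[(ii)] For all unit vectors $\theta$ and all $j\in\D$ with $j\le n/(\log n)^2$,
\[
\sum_{a\in\{n,\,n+2j,\,\dots,\,2n-2j\}}|\theta\cdot\nabla_{a,j}|\ge\frac{c\,nj^{1/2}}{\tau_n(j)} .
\]
\item[(iii)] For all $1\le k\le n$,
\[
\sum_{t=1}^{n-1}\nu_t[k,\infty)\le C(\log n)^2+C\int\sum_{t=1}^{n-1}\one\{L_t(\theta)\ge k\}(\theta\cdot\xi_{t+1})^+\,\mu(\mathrm d\theta).
\]
\end{itemize}
\end{lemma}

\begin{proof}
In each part we consider polynomially many events, each with failure probability at most $Ce^{-c(\log n)^2}$, and apply the Borel--Cantelli lemma.

(i) The coefficients in \eqref{Yform} are $\F_n$-measurable. So the claim follows from (A0) and Chernoff's bound, applied to each coordinate conditionally on $\F_n$.

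(ii) First fix $\theta$. By linearity, $\theta\cdot\nabla_{a,j}=z+W$, where $z$ is $\F_{a+j}$-measurable and
\[
W:=\sum_{i=1}^jU_n(j-i+1)\,\theta\cdot\xi_{a+j+i}.
\]
Put $\Sigma^2:=\sum_{k\le j}U_n(k)^2$. Given $\F_{a+j}$, (A0) shows that $z+W$ has second moment at least $c(z^2+\Sigma^2)$ and fourth moment at most $C(z^2+\Sigma^2)^2$. By the Paley--Zygmund inequality and \eqref{varlow},
\[
\PP\big[|\theta\cdot\nabla_{a,j}|\ge cj^{3/2}/\tau_n(j)\mid\F_a\big]\ge c .
\]
There are $n/(2j)\ge\frac12(\log n)^2$ values of $a$. By Azuma's inequality, at least $cn/j$ of these events occur, except with probability $e^{-c(\log n)^2}$. Thus the bound holds, for large $n$, at every point of an $n^{-3}$-net of the sphere.

The drift in \eqref{model} is a convex combination of earlier increments, so $\max_{t\le2n}\|\Delta_t\|\le\sum_{t\le2n}\|\xi_t\|$. This is at most $n^2$ for large $n$, by Markov's inequality. Hence the sum in (ii) is $n^3$-Lipschitz in $\theta$. The claimed lower bound is at least $cn^{1/2}$, so it extends to all $\theta$ with a smaller constant.

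(iii) Let $\zeta:=\theta\cdot\xi_{t+1}$. Conditionally on $\F_t$, it has mean zero, variance at least $1/B$ and fourth moment at most $C$. So $\E[\zeta^+\mid\F_t]\ge c$ by H\"older's inequality, and then $\E[\min(\zeta^+,1)\mid\F_t]\ge c$ by the Cauchy--Schwarz inequality. Therefore
\[
Z_t:=\int\one\{L_t(\theta)\ge k\}\min\big((\theta\cdot\xi_{t+1})^+,1\big)\,\mu(\mathrm d\theta)\in[0,1]
\]
satisfies $\E[Z_t\mid\F_t]\ge2c\,\nu_t[k,\infty)$ for some $c>0$. Since $e^{-x}\le1-x/2$ on $[0,1]$, we get
\[
\E\exp\Big(\sum_{t=1}^{n-1}\big(c\,\nu_t[k,\infty)-Z_t\big)\Big)\le1,
\]
and Markov's inequality finishes the proof.
\end{proof}

We now prove the lower bound on the horizons, along with the bound on the responses that it implies.

\begin{lemma}\label{lem:low}
For large $n$,
\begin{align}
\tau_n(k)&\ge c(\log n)^{-6}k^{3/4},&&1\le k\le n,\label{taulow}\\
\|Y^n_t-Y^n_s\|&\le C(\log n)^7(t-s)^{3/4},&&0\le s<t\le2n .\label{Yhold}
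\end{align}
\end{lemma}

\begin{proof}
Let $H_n:=1+\max_{t\le n}\|\Delta_t\|$, and take $j\in\D$ with $j\le n/(\log n)^2$. Apply Lemma~\ref{lem:area} to $\theta\cdot X$ on each of the intervals in Lemma~\ref{lem:prob}(ii), with $L_t^-=L_t(\theta)$ and $L_t^+=L_t(-\theta)$. Sum over the intervals and integrate with respect to the symmetric measure $\mu$. Since $\tau_{\nu_t}(2j)\le2\tau_{\nu_t}(j)$, this gives, for large $n$,
\[
\frac1n\sum_{t=n+1}^{2n}\tau_{\nu_t}(j)\ge\frac{cj^{3/2}}{H_{2n}\tau_n(j)} .
\]
Using (A2) at both $n$ and $2n$, and then the inequality of arithmetic and geometric means, we obtain
\begin{equation}\label{heron}
\tau_{2n}(j)\ge c\Big(\tau_n(j)+\frac{j^{3/2}}{H_{2n}\tau_n(j)}\Big)\ge cj^{3/4}H_{2n}^{-1/2}.
\end{equation}
For every $k\le2n$ there is an admissible $j$ with $k/(4(\log n)^2)\le j\le k$. So, by monotonicity and after relabelling $2n$ as $n$, we have for large $n$ that
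\begin{equation}\label{Kn}
\tau_n(k)\ge k^{3/4}/K_n\quad(1\le k\le n),\qquad K_n:=(\log n)^2H_n^{1/2}.
\end{equation}
By \eqref{varup} and Lemma~\ref{lem:prob}(i), and since $Y^n$ vanishes up to time $n$,
\begin{equation}\label{YK}
\|Y^n_t-Y^n_s\|\le CK_n(\log n)(t-s)^{3/4},\qquad0\le s<t\le2n .
\end{equation}

It remains to bound $H_n$. The sequence $X-Y^n$ agrees with $X$ up to time $n$. Between $n$ and $2n$, each of its increments is a convex combination of its earlier increments. Hence \eqref{YK} with $t-s=1$ yields
\[
H_{2n}\le H_n+C(\log n)^3H_n^{1/2},\quad\text{and so}\quad H_{2n}^{1/2}\le H_n^{1/2}+C(\log n)^3 .
\]
Summing along $\D$, we find that $H_n^{1/2}\le C(\log n)^4$ for large $n$. Thus $K_n\le C(\log n)^6$, and \eqref{Kn} and \eqref{YK} give the lemma.
\end{proof}

The upper bound on the horizons is a pathwise form of the record-counting argument of \cite{agp}.

\begin{lemma}\label{lem:rec}
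For large $n$, the following implication holds for all $v\in\R^d$ and $A\ge1$. If
\[
\|X_t-X_s-(t-s)v\|\le A(t-s)^{3/4},\qquad0\le s<t\le n,
\]
then $\bnu_n[k,\infty)\le CAk^{-1/4}$ and $\tau_n(k)\le CAk^{3/4}$ for $1\le k\le n$.
\end{lemma}

\begin{proof}
Fix $k$ and $\theta$. Put $\eta:=Ak^{-1/4}$ and $z_t:=\theta\cdot(X_t-tv)+\eta t$. Suppose that $1\le t<n$ and $L_t(\theta)\ge k$. The minimum of $R^z_t(\ell)$ is attained at $\ell=L_t(\theta)$, where it is non-negative by hypothesis. So $z_t=\max_{s\le t}z_s$, and \eqref{model} gives $z_{t+1}-z_t\ge\theta\cdot\xi_{t+1}$. The running maximum of $z$ therefore increases by at least $(\theta\cdot\xi_{t+1})^+$ at this step. It follows that
\[
\sum_{t=1}^{n-1}\one\{L_t(\theta)\ge k\}(\theta\cdot\xi_{t+1})^+\le\max_{t\le n}z_t\le An^{3/4}+\eta n\le2\eta n .
\]
By Lemma~\ref{lem:prob}(iii), $n\bnu_n[k,\infty)\le1+C(\log n)^2+C\eta n$. As $\eta n\ge n^{3/4}$, this proves the first bound. The second follows by summation and (A2).
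\end{proof}

\subsection{Proof of Theorem \ref{thm:vel}}\label{pfvel}

For each $n\in\D$, Lemma~\ref{lem:avg} applies to the coordinates of $Y^n$ with any $N\ge2n$. Hence $v_n:=\lim_tY^n_t/t$ exists, and
\[
A_n:=\sup_{0\le s<t}\frac{\|Y^n_t-Y^n_s-(t-s)v_n\|}{(t-s)^{3/4}}<\infty .
\]
Let $S_n:=1+\sum_{m\in\D,\,m<n}A_m$. We will bound $A_n$ in terms of $S_n$, for large $n$.

By \eqref{decomp} and \eqref{Yhold}, the hypothesis of Lemma~\ref{lem:rec} holds on $[0,2n]$ with $v=\xi_1+\sum_{m<n}v_m$ and $A=S_n+C(\log n)^7$. Together with \eqref{taulow}, this shows that
\[
c(\log n)^{-6}k^{3/4}\le\tau_{2n}(k)\le CS_n(\log n)^7k^{3/4},\qquad1\le k\le2n .
\]
Now apply Lemma~\ref{lem:change} to the coordinates of $Y^n$, with $N=2n$ and $p=p_{2n}$. By \eqref{Yhold} we may take $A=C(\log n)^7$ there. Since $7+\frac{13}3<12$, we get
\begin{equation}\label{an}
\|Y^n_{2n+k}-Y^n_{2n+k-1}\|\le Ca_nk^{-1/4}\quad(1\le k\le2n),\qquad a_n:=(\log n)^{12}S_n^{1/3}.
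\end{equation}
Summing over $k$ and using \eqref{Yhold} again,
\begin{equation}\label{Y4n}
\|Y^n_t-Y^n_s\|\le Ca_n(t-s)^{3/4},\qquad0\le s<t\le4n .
\end{equation}

It follows that $\|Y^n_{4n}-Y^n_{4n-\ell}\|/\ell\le Ca_nn^{-1/4}$ for all $\ell\le4n$: use \eqref{an} if $\ell\le n$, and \eqref{Y4n} otherwise. Lemma~\ref{lem:avg} with $N=4n$ now gives
\begin{equation}\label{vn}
\|v_n\|\le Ca_nn^{-1/4},
\end{equation}
and, for $t\ge4n$ and $0\le s<t$,
\[
\|Y^n_t-Y^n_s-(t-s)v_n\|\le Ca_nn^{3/4}\,\frac{t-s}t\le Ca_n(t-s)^{3/4}.
\]
For $t\le4n$ the same final bound follows from \eqref{Y4n} and \eqref{vn}. Thus $A_n\le Ca_n$, that is,
\[
S_{2n}\le S_n+C(\log n)^{12}S_n^{1/3}.
\]
By concavity, $S_{2n}^{2/3}\le S_n^{2/3}+C(\log n)^{12}$. Summing along $\D$, we conclude that, for large $n$,
\[
S_n\le C(\log n)^{39/2},\qquad a_n\le C(\log n)^{37/2}.
\]

By \eqref{vn}, the series $V:=\xi_1+\sum_{m\in\D}v_m$ converges a.s., and $\sum_{m\ge n}\|v_m\|\le C(\log n)^{37/2}n^{-1/4}$ for large $n$. For $t\le n$, \eqref{decomp} can be written as
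\[
X_t-tV=\sum_{m<n}(Y^m_t-tv_m)-t\sum_{m\ge n}v_m .
\]
Therefore, for large $n$,
\begin{equation}\label{final}
\|X_t-X_s-(t-s)V\|\le(\log n)^{20}(t-s)^{3/4},\qquad0\le s<t\le n .
\end{equation}
For general $n$, apply \eqref{final} at the next power of $2$. Taking $s=0$ shows that $X_t/t\to V$.\qed

\subsection{Proofs of Theorems \ref{thm:width}, \ref{thm:tail} and \ref{thm:gauss}}\label{pfrest}

By \eqref{final} and Lemma~\ref{lem:rec}, for large $n$ and $1\le k\le n$,
\begin{equation}\label{tauup}
\bnu_n[k,\infty)\le C(\log n)^{20}k^{-1/4},\qquad\tau_n(k)\le C(\log n)^{20}k^{3/4}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:width}]
The upper bound follows from \eqref{final}, because $w_n(\theta)\le2\max_{t\le n}\|X_t-tV\|$.

For the lower bound, let $n\in\D$ be large, and let $j$ be the largest element of $\D$ with $j\le n/(\log n)^2$. By Lemma~\ref{lem:prob}(ii) and \eqref{tauup}, for every $\theta$ there is an $a\in[n,2n-2j]$ such that
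\[
|\theta\cdot\nabla_{a,j}|\ge\frac{cj^{3/2}}{\tau_n(j)}\ge cn^{3/4}(\log n)^{-43/2}.
\]
Second differences are unchanged when a linear function is subtracted from $X$. So $4w_t(\theta)\ge|\theta\cdot\nabla_{a,j}|$ for every $t\in[2n,4n]$, which proves the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
Let $n\in\D$ be large. The upper bound is in \eqref{tauup}. For $k\le n(\log n)^{-36}$, take $j:=\lceil k(\log n)^{35}\rceil\le n$. By (A2), \eqref{taulow} and \eqref{tauup},
\[
j\,\bnu_n[k,\infty)\ge\tau_{\bnu_n}(j)-\tau_{\bnu_n}(k)\ge c(\log n)^{-6}j^{3/4}-C(\log n)^{20}k^{3/4}.
\]
Since $\frac34\cdot35>26$, the first term dominates, and $\bnu_n[k,\infty)\ge(\log n)^{-15}k^{-1/4}$. Other times are covered by the inequalities $\frac12\bnu_n\le\bnu_t\le2\bnu_{2n}$, valid for $n\le t\le2n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
Adding a vector $v$ to $\xi_1$ adds $tv$ to $X_t$ and changes none of the horizons. So $V-\xi_1$ is a function of $\xi_2,\xi_3,\dots$, and $V$ has a density. In particular $V\ne0$ a.s. The law of $X$ is invariant under orthogonal maps, and (i) follows from Theorem~\ref{thm:vel}.

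For (ii), we have $\widetilde w_n\le\sup_\theta w_n(\theta)$, and $\widetilde w_n\ge w_n(\theta)$ for any unit vector $\theta$ orthogonal to $X_n$. Now apply Theorem~\ref{thm:width}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mf}}\label{pfmf}

We use the notation of Section~\ref{sec:mf}, and all constants are now absolute. Give $\N\cup\{\infty\}$ its usual compact topology, and give the probability measures on it the weak topology.

\begin{lemma}\label{lem:mf0}
Suppose that $\sum_ku_k^2<\infty$, and let $r_t:=\inf_{\ell\in\N}R_t(\ell)$. Then
\begin{equation}\label{small}
\PP[r_0\ge-\eta]\le\sqrt{2\pi}\,\eta,\qquad\eta>0,
\end{equation}
and a.s.\ the infimum $r_0$ is attained at a unique $L\in\N$. The law of $L$ depends continuously on $u$, with respect to the norm $(\sum_ku_k^2)^{1/2}$.
\end{lemma}

\begin{proof}
By the ergodic theorem, $X_t/t\to0$ a.s.\ as $t\to\pm\infty$. So $M_t:=\sup_{s\le t}(X_s+\eta s)$ is finite, and $M_t/t\to\eta$ as $t\to\infty$. The increments of $M$ are non-negative, stationary and ergodic, so they have mean $\eta$. On the event $\{r_t\ge-\eta\}$ we have $M_t=X_t+\eta t$, and \eqref{mfeq} gives $M_{t+1}-M_t\ge\xi_{t+1}^+$. As $\xi_{t+1}$ is independent of $r_t$, taking expectations yields \eqref{small}.

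Thus $r_0<0$ a.s., while $R_0(\ell)\to0$, so the infimum is attained. For $\ell\ne\ell'$, the Gaussian variable $R_0(\ell)-R_0(\ell')$ is non-degenerate, because its coefficient of $\xi_0$ is non-zero. Hence $L$ is unique, and $\inf_{\ell\ne L}R_0(\ell)>r_0$ a.s.

Finally, construct $R'_0$ from another square-summable sequence $u'$ and the same noise. The maximal ergodic inequality gives
\[
\PP\Big[\sup_\ell|R'_0(\ell)-R_0(\ell)|>x\Big]\le x^{-1}\Big(\sum_k(u'_k-u_k)^2\Big)^{1/2}.
\]
So the two minimizers agree with probability tending to $1$ as $u'\to u$.
\end{proof}

For $0\le\delta\le\frac12$, call $p$ a \emph{$\delta$-equilibrium} if $\sum_ku_k^2<\infty$, $p(\infty)=\delta$, and $p(\ell)=(1-\delta)\PP[L=\ell]$ for $\ell\in\N$.

\begin{lemma}\label{lem:mf1}
Every $\delta$-equilibrium satisfies, for all $j\in\N$,
\begin{equation}\label{mfbounds}
\tau_p(j)\ge cj^{3/4}(\log2j)^{-1/4},\qquad u_{j-1}\le Cj^{-3/4}(\log2j)^{1/4}.
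\end{equation}
\end{lemma}

\begin{proof}
Write $\tau=\tau_p$ and $\sigma^2:=\Var\Delta_0=\sum_ku_k^2$. The Gaussian variables $X_j$ and $X_{2j}-2X_j$ have coefficients $U(1),\dots,U(j)$ on their last $j$ noise variables. By \eqref{varlow},
\begin{equation}\label{mfvar}
\min\big(\Var X_j,\ \Var(X_{2j}-2X_j)\big)\ge\frac{j^3}{3\tau(j)^2}.
\end{equation}
So, for suitable constants, with probability at least $\frac12$ we have both
\[
|X_{2j}-2X_j|\ge\frac{cj^{3/2}}{\tau(j)}\quad\text{and}\quad\max_{1\le t\le2j}|\Delta_t|\le C\sigma(\log2j)^{1/2}.
\]
Apply Lemma~\ref{lem:area} with $a=0$ on this event, and take expectations. By stationarity and symmetry,
\[
16j\,\tau(j)\ge4j\,\E[\min(L,2j)]\ge\frac{cj^{5/2}}{\tau(j)\,\sigma(\log2j)^{1/2}} .
\]
With Lemma~\ref{lem:ren}, this gives
\[
u_{j-1}^2\le16\,\tau(j)^{-2}\le C\sigma j^{-3/2}(\log2j)^{1/2}.
\]
Summing over $j$ yields $\sigma^2\le C\sigma$. Since $\sigma$ is finite, $\sigma\le C$, and \eqref{mfbounds} follows.
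\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mf}]
We first prove existence. Each $q_i$, and hence each $u_k$, is a continuous function of $p$. For $0<\delta\le\frac12$, the set $\{p:p(\infty)\ge\delta\}$ is compact and convex. On this set $\tau_p(k)\ge\delta k$, so $u_{k-1}\le4/(\delta k)$ by Lemma~\ref{lem:ren}. By dominated convergence and Lemma~\ref{lem:mf0}, the law of $L$ is then a continuous function of $p$. Consider the map that sends $p$ to $1-\delta$ times this law, plus an atom of mass $\delta$ at $\infty$. By the Schauder--Tychonoff theorem it has a fixed point $p^\delta$, which is a $\delta$-equilibrium.

Choose a sequence $\delta\to0$ along which $p^\delta$ converges, say to $p$. The bound on $u$ in \eqref{mfbounds} is square-summable and uniform in $\delta$. So the corresponding sequences $u$ converge in the norm of Lemma~\ref{lem:mf0}, and that lemma shows that $p$ is an equilibrium.

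Now let $p$ be any equilibrium. We have $\Var X_j=\sum_{k\ge1}(U(k)-U(k-j))^2$. Using \eqref{mfbounds} and splitting the sum at $k=2j$, as for \eqref{varup}, we obtain
\begin{equation}\label{mfup}
\Var X_j\le Cj^{3/2}(\log2j)^{1/2}.
\end{equation}
Fix $k\in\N$, and put $\eta:=C_0k^{-1/4}(\log2k)^{3/4}$. If $C_0$ is a sufficiently large absolute constant, then \eqref{mfup} shows that $\eta^2\ge6(\log2\ell)\Var R_0(\ell)$ for all $\ell\ge k$. By \eqref{small} and the Gaussian tail bound,
\[
p[k,\infty)\le\PP[r_0\ge-\eta]+\sum_{\ell\ge k}\PP[R_0(\ell)<-\eta]\le Ck^{-1/4}(\log2k)^{3/4}.
\]
Consequently $\tau_p(j)\le Cj^{3/4}(\log2j)^{3/4}$, and \eqref{mfvar} gives the lower bound on $\Var X_n$.

The lower bound $p[k,\infty)\ge k^{-1/4-o(1)}$ follows from $j\,p[k,\infty)\ge\tau_p(j)-\tau_p(k)$, on taking $j=\lceil k(\log2k)^2\rceil$ and using \eqref{mfbounds}.

It remains to check \eqref{conj}. Its upper bound follows from \eqref{mfup} and a union bound over $t\le n$. For its lower bound, note that $4w_n\ge|X_{2j}-2X_j|$ with $j=\lfloor n/2\rfloor$. By \eqref{mfvar}, the Gaussian variable $X_{2j}-2X_j$ has standard deviation at least $cn^{3/4}(\log n)^{-3/4}$, and this completes the proof.
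\end{proof}

\begin{thebibliography}{99}

\bibitem{abv} O.~Angel, I.~Benjamini and B.~Vir\'ag, Random walks that avoid their past convex hull, \emph{Electron. Commun. Probab.} \textbf{8} (2003) 6--16.

\bibitem{agp} F.~Aurzada, N.~Guillotin-Plantard and F.~P\`ene, Persistence probabilities for stationary increment processes, \emph{Stochastic Process. Appl.} \textbf{128} (2018) 1750--1771.

\bibitem{blr} M.~Bena\"im, M.~Ledoux and O.~Raimond, Self-interacting diffusions, \emph{Probab. Theory Related Fields} \textbf{122} (2002) 1--41.

\bibitem{cmvw} F.~Comets, M.V.~Menshikov, S.~Volkov and A.R.~Wade, Random walk with barycentric self-interaction, \emph{J. Stat. Phys.} \textbf{143} (2011) 855--888.

\bibitem{cmw} F.~Comets, M.V.~Menshikov and A.R.~Wade, Random walks avoiding their convex hull with a finite memory, \emph{Indag. Math.} \textbf{31} (2020) 117--146.

\bibitem{cmsw} C.~da Costa, M.~Menshikov, V.~Shcherbakov and A.~Wade, Superdiffusive planar random walks with polynomial space-time drifts, arXiv:2401.07813 (2024).

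\bibitem{erickson} K.B.~Erickson, The strong law of large numbers when the mean is undefined, \emph{Trans. Amer. Math. Soc.} \textbf{185} (1973) 371--381.

\bibitem{hs} A.~Hammond and S.~Sheffield, Power law P\'olya's urn and fractional Brownian motion, \emph{Probab. Theory Related Fields} \textbf{157} (2013) 691--719.

\bibitem{lamp} J.~Lamperti, A new class of probability limit theorems, \emph{J. Math. Mech.} \textbf{11} (1962) 749--772.

\bibitem{mv} M.V.~Menshikov and S.~Volkov, Urn-related random walk with drift $\rho x^\alpha/t^\beta$, \emph{Electron. J. Probab.} \textbf{13} (2008) 944--960.

\bibitem{mw} M.V.~Menshikov and A.R.~Wade, Rate of escape and central limit theorem for the supercritical Lamperti problem, \emph{Stochastic Process. Appl.} \textbf{120} (2010) 2078--2099.

\bibitem{molchan} G.M.~Molchan, Maximum of a fractional Brownian motion: probabilities of small values, \emph{Comm. Math. Phys.} \textbf{205} (1999) 97--111.

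\bibitem{zerner} M.P.W.~Zerner, On the speed of a planar random walk avoiding its past convex hull, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{41} (2005) 887--900.

\end{thebibliography}

\end{document}
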